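\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem*{claim}{Claim}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\mathrm e}
\newcommand{\bs}{\beta_{\mathrm{sep}}}
\newcommand{\pp}{\mathfrak p}

\begin{document}
\title[Separating Noether number]{On the separating Noether number of arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and let $\sigma(G)$ be the least $d$ such that, in every $G$-module, the invariants of degree at most $d$ distinguish each nonzero vector from zero. We prove that the separating Noether number satisfies $\sigma(G)\le\bs(G)\le\sigma(G)(\ln|G|+3)$ over every algebraically closed field, the modular case included. In the non-modular case we also prove that the invariants of a module $V$ are generated in degree $O(\sigma(G,V)\sqrt{\dim V\cdot\ln|G|})$, whereas the classical bounds of this kind are linear in $\dim V$. Elementary abelian $2$-groups attain both bounds up to a constant factor. The proofs use Frobenius splittings constructed from Gr\"unbaum's inequality on centroids.
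\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic $p\ge 0$ and let $G$ be a finite group. A $G$-module is a nonzero finite-dimensional representation $V$ of $G$ over $K$, and $K[V]^G$ is its graded algebra of polynomial invariants. We write $\beta(G,V)$ for the least $d$ such that $K[V]^G$ is generated in degree at most $d$. The Noether number $\beta(G)$ is the supremum of these numbers over all $V$. In the non-modular case, that is, when $|G|$ is invertible in $K$, one has $\beta(G)\le |G|$ (see \cite{No16,Fl00,Fo01}). For abelian $G$ the Noether number is then the Davenport constant $\mathsf D(G)$ (see \cite{Sc91}), and van Emde Boas and Kruyswijk \cite{EK69} proved the much smaller bound
\begin{equation}\label{vEBK}
\mathsf D(G)\le \exp(G)\Big(1+\ln\frac{|G|}{\exp(G)}\Big).
\end{equation}

For many purposes it is enough to tell orbits apart. Let $\bs(G,V)$ be the least $d$ such that any two distinct orbits in $V$ are distinguished by an invariant of degree at most $d$. The supremum $\bs(G)$ over all $V$ is the \textbf{separating Noether number} of Kohls and Kraft \cite{KK10}. It is at most $|G|$ in every characteristic (see \cite{DK15}). For abelian groups over $\mathbb C$, Domokos \cite{Do17} turned its computation into a zero-sum problem. Schefler, Zhao and Zhong \cite{SZZ25} solved that problem for groups of prime power order and for several small ranks, and Huang \cite{Hu26} then solved it in general. These arguments rely on monomial invariants, which non-abelian groups do not have in sufficient supply. For such groups, values are known for small orders and for some special families (see \cite{KK10,DS}).

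The weakest separation problem is to distinguish a nonzero vector from zero. Let $\sigma(G,V)$ be the least $d$ such that the homogeneous invariants of positive degree at most $d$ have $0$ as their only common zero, and let $\sigma(G)$ be the supremum over all $V$. This \textbf{null cone degree} was studied by Cziszter and Domokos \cite{CD13} and by Elmer and Kohls \cite{EK14}. In the non-modular abelian case it equals $\exp(G)$, so it is the natural substitute for the exponent in \eqref{vEBK}. We always have
\[
\sigma(G,V)\le\bs(G,V)\le\beta(G,V).
\]
The classical inequalities in the other direction are linear in $N=\dim V$. In characteristic zero, Derksen \cite{De01} proved $\beta(G,V)\le\max\{2,\frac38N\sigma(G,V)^2\}$, even for reductive groups. For finite groups in the non-modular case, a regular sequence in the ideal generated by the invariants gives $\beta(G,V)\le N(\sigma(G,V)-1)+1$. For the regular module neither bound improves on $|G|$.

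Our main theorem removes the dimension from the separation problem. It is an analogue of \eqref{vEBK} for separating invariants of all finite groups in all characteristics.

\begin{theorem}\label{main}
For every finite group $G$ and every algebraically closed field,
\[
\sigma(G)\le\bs(G)\le\sigma(G)\,(\ln|G|+3).
\]
Moreover, $\bs(G,V)\le\sigma(G,V)(\ln|G|+3)$ for every projective $G$-module $V$, and hence for every $G$-module in the non-modular case.
\end{theorem}

For generators, the same method replaces the factor $N$ by $\sqrt{N\ln|G|}$, up to a constant. Recall that the Hilbert ideal is the ideal of $K[V]$ generated by the homogeneous invariants of positive degree.

\begin{theorem}\label{gen}
Suppose that $|G|$ is invertible in $K$, and let $V$ be a $G$-module. Set
\[
M=(\sigma(G,V)+1)\sqrt{\dim V\cdot(\ln|G|+2)}.
\]
Then the Hilbert ideal contains every form of degree greater than $M$. In particular, $\beta(G,V)\le M+1$.
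\end{theorem}

Both upper bounds are attained up to a constant factor by the groups $C_2^r$, and Theorem \ref{gen} fails in the modular case (see Remark \ref{sharp}). We record two corollaries. The first bounds the degrees for a module in terms of its irreducible summands, however many there are.

\begin{corollary}\label{co1}
Suppose that $|G|$ is invertible in $K$. Let $V=V_1\oplus\ldots\oplus V_t$ with $V_i$ irreducible, and set $\sigma=\max_i\sigma(G,V_i)$ and $b=\max_i\dim V_i$. Then
\[
\bs(G,V)\le\sigma(\ln|G|+3)\quad\text{and}\quad
\beta(G,V)\le(\sigma+1)^2\,b\,(\ln|G|+2)+1.
\]
\end{corollary}

We write $|G|_p$ for the order of a Sylow $p$-subgroup. If $p=0$, then by convention the only $p$-group is the trivial group.

\begin{corollary}\label{co2}
Let $G$ be solvable. Choose a subnormal series in which every factor is a $p$-group or an abelian group of order invertible in $K$, and let $E$ be the product of the exponents of the factors of the second kind. Then
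\[
|G|_p\le\bs(G)\le|G|_p\,E\,(\ln|G|+3).
\]
In particular, in the non-modular case a group of derived length $\ell$ satisfies $\bs(G)\le\exp(G)^\ell(\ln|G|+3)$.
\end{corollary}

Two limitations should be stated. Theorem \ref{main} reduces the size of $\bs(G)$ to that of $\sigma(G)$, but we do not determine $\sigma(G)$. Also, the full analogue of \eqref{vEBK} for generators would be $\beta(G)=O(\sigma(G)\ln|G|)$ in the non-modular case. Theorem \ref{gen} falls short of this, since it still involves $\dim V$.

Both theorems rest on Proposition \ref{split}. It provides a single Frobenius splitting that is nearly compatible with each of $m$ arbitrary linear subspaces of the same dimension, with a loss that grows only logarithmically in $m$. Several earlier ideas enter. Splittings that vanish to high order along a subvariety appear in \cite{LMP98}, and Knutson \cite{Kn09} recognizes splittings by their leading monomial. The convexity of leading exponents is due to Okounkov \cite{Ok96}, and de Fernex, Ein and Musta\c t\u a \cite{FEM04} compare volumes with singularities by a related monomial degeneration. The passage from a subspace arrangement to the Hilbert ideal is due to Derksen \cite{De99} (see also \cite{DS02}). In characteristic zero, our interpolation result, Proposition \ref{interp}, can be sharpened using the recently announced proof of the Eisenbud--Green--Harris conjecture \cite{OA26}. We explain this in Remark \ref{egh} and do not use it elsewhere.

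\medskip
Section 2 contains notation and four lemmas. In Section 3 we construct the splittings and prove the results stated above.

\section{Preliminaries}

We write $\N$ for the positive integers, $\N_0=\N\cup\{0\}$, and $\ee$ for the base of the natural logarithm. A form is a homogeneous polynomial. If $S$ is a polynomial ring over $K$, then $S_d$ is its space of forms of degree $d$. For an ideal $I\subset S$ and a real number $\alpha$, we set $I^\alpha=I^{\lceil\alpha\rceil}$ if $\alpha>0$, and $I^\alpha=S$ otherwise. If $p>0$ and $q$ is a power of $p$, then $I^{[q]}$ is the ideal generated by the $q$-th powers of the elements of $I$. The stabilizer of a vector $v$ in a subgroup $Q\subset G$ is $Q_v$, and the fixed space of $Q$ is $V^Q$.

The following properties of the null cone degree are proved in \cite{EK14}; for the non-modular case see also \cite{CD13}.

\begin{lemma}\label{sigma}
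Let $G$ be a finite group and let $V,W$ be $G$-modules.
\begin{enumerate}
\item[(a)] $|G|_p\le\sigma(G)\le\bs(G)\le|G|$.
\item[(b)] $\sigma(G,V\oplus W)=\max\{\sigma(G,V),\sigma(G,W)\}$.
\item[(c)] $\sigma(G)\le\sigma(H)\sigma(G/H)$ for every normal subgroup $H$.
\item[(d)] If $G$ is abelian and $|G|$ is invertible in $K$, then $\sigma(G)=\exp(G)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{powers}
Let $k,l\ge0$, and let $\mathfrak a,\mathfrak b\subset S$ be ideals generated by forms of degree at most $k$ and at most $l$, respectively. Suppose that the origin is the only zero of $\mathfrak a+\mathfrak b$. Then there is $D_0\in\N$ such that
\[
S_D\subset\mathfrak a^\mu+\mathfrak b^\nu\quad\text{for all }\mu,\nu\in\N_0\text{ and }D\ge k\mu+l\nu+D_0.
\]
In particular, if $\mathfrak b=0$, then $S_D\subset\mathfrak a^\mu$ for $D\ge k\mu+D_0$.
\end{lemma}

\begin{proof}
By the Nullstellensatz there is $D_0$ with $S_D\subset\mathfrak a+\mathfrak b$ for all $D\ge D_0$. We use induction on $\mu+\nu$, the case $\mu\nu=0$ being trivial. Let $\mu,\nu\ge1$ and write $h\in S_D$ as $\sum a_ih_i+\sum b_jh_j'$, where the $a_i$ and $b_j$ are the given generators, and the $h_i$ and $h_j'$ are forms of degree at least $D-k$ and $D-l$, respectively. By induction $h_i\in\mathfrak a^{\mu-1}+\mathfrak b^\nu$ and $h_j'\in\mathfrak a^\mu+\mathfrak b^{\nu-1}$, so $h\in\mathfrak a^\mu+\mathfrak b^\nu$. For the last assertion take $l=0$ and $\nu=1$.
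\end{proof}

For $n\ge2$ consider the simplex
\[
\Delta_n=\{u\in\R_{\ge0}^n\colon u_1+\ldots+u_n=n\},
\]
whose centroid is $\mathbf 1=(1,\ldots,1)$. Let $\operatorname{vol}$ be Lebesgue measure on $\Delta_n$, normalized to have total mass $1$. The monomials of degree $nt$ in $n$ variables correspond to the points of $\Delta_n\cap\frac1t\Z^n$. For convex $C\subset\Delta_n$ we have the standard estimate
\begin{equation}\label{count}
\frac{|C\cap\frac1t\Z^n|}{|\Delta_n\cap\frac1t\Z^n|}=\operatorname{vol}(C)+O(1/t),
\end{equation}
where the implied constant depends only on $n$.

\begin{lemma}\label{gru}
A closed half-space that contains the centroid of a convex body contains at least the fraction $1/\ee$ of its volume.
\end{lemma}

\begin{proof}
This is Gr\"unbaum's inequality \cite{Gr60}.
\end{proof}

For an integer $a$ with $1\le a<n$ and a real number $c>0$, set
\[
\theta(n,a,c)=\operatorname{vol}\{u\in\Delta_n\colon u_1+\ldots+u_a\ge a+c\}.
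\]

\begin{lemma}\label{caps}
We have $\theta(n,1,c)\le\ee^{-c}$ and $\theta(2a,a,c)\le\ee^{-c^2/a}$.
\end{lemma}

\begin{proof}
Set $s=(a+c)/n$. If $s\ge1$, then $\theta(n,a,c)=0$, so assume $s<1$. For $u$ uniform in $\Delta_n$, the number $(u_1+\ldots+u_a)/n$ is distributed as the $a$-th smallest of $n-1$ independent uniform points of the unit interval. Hence $\theta(n,a,c)$ is the probability that a binomial variable with parameters $n-1$ and $s$ is at most $a-1$. The mean of this variable is $(n-1)s=a+c-s\ge a-1+c$.

For $a=1$ the probability is $(1-s)^{n-1}\le\ee^{-(n-1)s}\le\ee^{-c}$. In general, Hoeffding's inequality \cite{Ho63} bounds the probability of falling at least $c$ below the mean by $\ee^{-2c^2/(n-1)}$. For $n=2a$ this is at most $\ee^{-c^2/a}$.
\end{proof}

\section{Proof of the main theorems and their corollaries}

We begin with the construction of the splittings. No assumption is made on the relative position of the subspaces.

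\begin{proposition}\label{split}
Let $p>0$, let $1\le a<n$, and let $\pp_1,\ldots,\pp_m\subset S=K[x_1,\ldots,x_n]$ be the ideals of $a$-dimensional linear subspaces of $K^n$. Let $c>0$ satisfy $m\,\theta(n,a,c)<1/\ee$. Then there is a constant $B>0$ such that for every power $q$ of $p$ there is an additive map $\varphi\colon S\to S$ with the following properties.
\begin{enumerate}
\item[(i)] $\varphi(f^q)=f$ for all $f\in S$.
\item[(ii)] $\varphi(S_{qd})\subset S_d$ for all $d\in\N_0$.
\item[(iii)] $\varphi(\pp_i^\mu)\subset\pp_i$ for all $i$ and all integers $\mu\ge cq+B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $\gamma=n-a-c$. For $t\in\N$ let
\[
W_t=S_{nt}\cap\pp_1^{\gamma t}\cap\ldots\cap\pp_m^{\gamma t}.
\]
Then $W_tW_{t'}\subset W_{t+t'}$. Leading monomials are taken in the lexicographic order.

\begin{claim}
For some $b\in\N$, the space $W_b$ contains a form with leading term $(x_1\cdots x_n)^b$.
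\end{claim}

\begin{proof}[Proof of the Claim]
Fix $i$ and choose linear coordinates $z_1,\ldots,z_n$ with $\pp_i=(z_{a+1},\ldots,z_n)$. A monomial $z^u$ of degree $nt$ lies outside $\pp_i^{\gamma t}$ precisely when $u_1+\ldots+u_a>(a+c)t$. By \eqref{count}, the codimension of $S_{nt}\cap\pp_i^{\gamma t}$ in $S_{nt}$ is $(\theta(n,a,c)+O(1/t))\dim S_{nt}$.

Now return to the coordinates $x_1,\ldots,x_n$. Let $E_t\subset\N_0^n$ be the set of leading exponents of the nonzero elements of $W_t$. Adding the codimensions gives
\begin{equation}\label{many}
|E_t|=\dim W_t\ge\big(1-m\,\theta(n,a,c)-O(m/t)\big)\dim S_{nt}.
\end{equation}
Suppose that $t\mathbf 1$ is not in the convex hull of $E_t$. Then some closed half-space of the affine span of $\Delta_n$ contains $\mathbf 1$ and is disjoint from $\frac1tE_t$. Lemma \ref{gru} and \eqref{count} yield
\[
|E_t|\le\big(1-1/\ee+O(1/t)\big)\dim S_{nt}.
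\]
For large $t$ this contradicts \eqref{many}.

Thus for some $t$ the integer point $t\mathbf 1$ is a convex combination of points of $E_t$, and the coefficients can be taken rational. Clearing denominators, we find $r\ge1$ points of $E_t$, not necessarily distinct, with sum $rt\mathbf 1$. The product of corresponding monic forms in $W_t$ lies in $W_{rt}$ and has leading term $(x_1\cdots x_n)^{rt}$.
\end{proof}

Let $F_0\in W_b$ be as in the Claim and set $B=bn$. Given $q$, write $q-1=jb+\rho$ with $0\le\rho<b$, and set
\[
F=F_0^{\,j}\,(x_1\cdots x_n)^\rho.
\]
This is a form of degree $n(q-1)$ in which $(x_1\cdots x_n)^{q-1}$ has coefficient $1$. For every integer $\mu\ge cq+B$ we have
\begin{equation}\label{bracket}
F\pp_i^\mu\subset\pp_i^{(n-a)q}\subset\pp_i^{[q]}.
\end{equation}
Indeed, if $\gamma\le0$, then $\mu\ge(n-a)q$. If $\gamma>0$, then $F\in\pp_i^{\gamma jb}$, and
\[
\gamma jb+\mu\ge\gamma(q-b)+cq+bn\ge(n-a)q.
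\]
The second inclusion holds because $\pp_i$ is generated by $n-a$ elements.

Since $K$ is perfect, every $h\in S$ has a unique expression $h=\sum_u h_u^q\,x^u$ with $h_u\in S$, where $u$ runs over $\{0,\ldots,q-1\}^n$. Define $\tau(h)=h_{(q-1,\ldots,q-1)}$. The map $\tau$ is additive and satisfies $\tau(f^qh)=f\tau(h)$. Consequently $\tau(I^{[q]})\subset I$ for every ideal $I$. Moreover, $\tau$ maps $S_{qd+n(q-1)}$ into $S_d$, and $\tau(F)=1$. Hence $\varphi(h)=\tau(Fh)$ satisfies (i) and (ii), and (iii) follows from \eqref{bracket}.
\end{proof}

The map $\varphi$ divides degrees by $q$. It therefore removes the constant $D_0$ of Lemma \ref{powers}, which may be large when the dimension is large. Our first application is to interpolation.

\begin{proposition}\label{interp}
Let $N\in\N$, let $k\ge1$ be real, and let $f_1,\ldots,f_s$ be forms on $K^N$ of positive degree at most $k$ whose only common zero is $0$. Let $X\subset K^N$ be a nonempty finite set on which every $f_i$ is constant. Then every function $X\to K$ is the restriction of a polynomial of degree at most $k(1+\ln|X|)+1$.
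\end{proposition}

\begin{proof}
Set $d=\lfloor k(1+\ln|X|)\rfloor+1$ and choose $c$ with $1+\ln|X|<c<d/k$.

Suppose first that $p>0$. For $v\in X$, let $\mathfrak m_v\subset K[x_1,\ldots,x_N]$ be the ideal of $v$, and let $\pp_v\subset K[x_0,\ldots,x_N]$ be the ideal of the line spanned by $(1,v)$. By Lemma \ref{caps},
\[
|X|\,\theta(N+1,1,c)\le|X|\ee^{-c}<1/\ee,
\]
so Proposition \ref{split} applies to these lines and gives a constant $B$. Let $D_0$ be the constant of Lemma \ref{powers} for the ideal $(f_1,\ldots,f_s)$. Since $kc<d$, there is a power $q$ of $p$ such that $\mu=\lceil cq+B\rceil$ satisfies $k\mu+D_0\le qd$. Let $\varphi$ be the corresponding map.

Let $\psi\colon X\to K$ be a function. By the Chinese Remainder Theorem there is $h\in K[x_1,\ldots,x_N]$ with
\begin{equation}\label{crt}
h\equiv\psi(v)^q\pmod{\mathfrak m_v^\mu}\quad\text{for all }v\in X.
\end{equation}
Choose $h$ of least degree. We show that $\deg h\le qd$. Otherwise, by Lemma \ref{powers}, the top homogeneous part of $h$ is a sum of forms $h_\alpha\prod_if_i^{\alpha_i}$ of degree $\deg h$ with $\sum_i\alpha_i=\mu$. Let $\lambda_i$ be the value of $f_i$ on $X$. The polynomial
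\[
\sum_\alpha h_\alpha\prod_i(f_i-\lambda_i)^{\alpha_i}
\]
lies in every $\mathfrak m_v^\mu$ and has the same top homogeneous part as $h$. Subtracting it lowers the degree and preserves \eqref{crt}, a contradiction.

Let $H=x_0^{qd}\,h(x_1/x_0,\ldots,x_N/x_0)$, a form of degree $qd$. Expanding $h$ in powers of the $x_j-v_j$ and homogenizing, we see from \eqref{crt} that
\[
H-\big(\psi(v)x_0^d\big)^q\in\pp_v^\mu\quad\text{for all }v\in X.
\]
Applying $\varphi$ gives $\varphi(H)-\psi(v)x_0^d\in\pp_v$. Thus $\varphi(H)(1,x_1,\ldots,x_N)$ has degree at most $d$ and restricts to $\psi$ on $X$.

Now let $p=0$. Fix identities that express a power of each $x_j$ as an element of $(f_1,\ldots,f_s)$. Let $A\subset K$ be the subring generated by the coefficients of the $f_i$, the coefficients in these identities, the coordinates of the points of $X$, and the inverses of the nonzero differences of these coordinates. Let $\mathfrak n$ be a maximal ideal of $A$. As $A$ is a finitely generated ring, $A/\mathfrak n$ is a finite field. The points of $X$ remain distinct modulo $\mathfrak n$. After discarding the forms that reduce to zero, the hypotheses hold over the algebraic closure of $A/\mathfrak n$. So the matrix of values on $X$ of the monomials of degree at most $d$ has rank $|X|$ modulo $\mathfrak n$. It therefore has rank $|X|$ over $K$.
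\end{proof}

In the non-modular case, Theorem \ref{main} follows by averaging an interpolating polynomial. In the modular case we must first take a norm over a $p$-subgroup $Q$, which multiplies degrees by $|Q|$. We recover this factor because the invariants of a projective module restrict to $|Q|$-th powers on $V^Q$. The orbit sum computation behind this fact is used in \cite{KK10,EK14} to prove lower bounds.

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound is in Lemma \ref{sigma}(a). Every $G$-module embeds in a free module, and invariants that separate the orbits of a module also separate the orbits of each submodule. It therefore suffices to prove the assertion for a projective module $V$.

Set $\sigma=\sigma(G,V)$, and let $f_1,\ldots,f_s$ be invariant forms of positive degree at most $\sigma$ whose only common zero is $0$. Let $v,w\in V$ with $Gv\ne Gw$. If some $f_i$ separates $v$ and $w$, we are done. So assume that every $f_i$ is constant on $Gv\cup Gw$. By symmetry we may also assume that
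\begin{equation}\label{syl}
|G_v|_p\le|G_w|_p.
\end{equation}
Let $Q$ be a Sylow $p$-subgroup of $G_v$ and set $X=(Gv\cup Gw)\cap V^Q$. Then $v\in X$ and $|X|\le2|G|$.

\begin{claim}
There is $h\in K[V]^Q$ of degree at most $\sigma(\ln|G|+3)$ with $h(v)=1$ and $h(z)=0$ for all $z\in X\setminus\{v\}$.
\end{claim}

\begin{proof}[Proof of the Claim]
We first show that each restriction $f_i|_{V^Q}$ equals $\tilde f_i^{\,|Q|}$ for a form $\tilde f_i$ on $V^Q$. This is clear if $Q$ is trivial, so let $p>0$. A projective module over a $p$-group is free. Hence $V$ has coordinates $x_{j,g}$, with $g\in Q$, such that $Q$ acts regularly on the second index. The space $V^Q$ is nonzero, and on it the $x_{j,g}$ with $j$ fixed all restrict to the same coordinate $z_j$.

The algebra $K[V]^Q$ is spanned by orbit sums of monomials. The monomials of one orbit have the same restriction to $V^Q$, and the length of the orbit is a power of $p$. So an orbit sum restricts to zero unless it is a single $Q$-fixed monomial. Such a monomial is a product of factors $\prod_{g\in Q}x_{j,g}$, and each of these restricts to $z_j^{|Q|}$. Since $K$ is perfect, every $Q$-invariant form restricts to the $|Q|$-th power of a form, as asserted.

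The nonzero $\tilde f_i$ have positive degree at most $\sigma/|Q|$, and $0$ is their only common zero in $V^Q$. Since $V^Q\ne0$, at least one of them is nonzero, and so $|Q|\le\sigma$. They are constant on $X$, because $|Q|$-th roots in $K$ are unique. Proposition \ref{interp} gives a polynomial on $V^Q$ of degree at most
\[
\frac{\sigma}{|Q|}\big(1+\ln(2|G|)\big)+1
\]
that equals $1$ at $v$ and $0$ on $X\setminus\{v\}$. Extend it to a polynomial $h_0$ of the same degree on $V$, and set $h(z)=\prod_{g\in Q}h_0(gz)$. Then $h$ is $Q$-invariant and agrees with $h_0^{|Q|}$ on $V^Q$. Finally,
\[
\deg h\le\sigma\big(1+\ln(2|G|)\big)+|Q|\le\sigma(\ln|G|+3).\qedhere
\]
\end{proof}

Consider the relative trace
\[
T(y)=\sum_{Qg\in Q\backslash G}h(gy).
\]
It is a $G$-invariant of degree at most $\deg h$. For $z\in Gy$, the number of cosets $Qg$ with $gy\in Qz$ is $|Qz|\,|G_z|/|Q|=[G_z:Q_z]$. Hence
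\[
T(y)=\sum_{Qz\subset Gy}[G_z:Q_z]\,h(z),
\]
where the sum runs over the $Q$-orbits in $Gy$. If $z\in Gv\cup Gw$ is not fixed by $Q$, then $|Q_z|<|Q|\le|G_z|_p$ by \eqref{syl}, so $[G_z:Q_z]$ is zero in $K$. For $y\in\{v,w\}$, therefore, only points of $X$ contribute. We obtain $T(w)=0$ and $T(v)=[G_v:Q]\ne0$. Thus $T$ separates the two orbits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Set $N=\dim V$, $\sigma=\sigma(G,V)$ and $c=\sqrt{N(\ln|G|+2)}$, so that $M=(\sigma+1)c$. Let $d>M$ be an integer. Let $f_1,\ldots,f_s$ be invariant forms of positive degree at most $\sigma$ whose only common zero is $0$.

Suppose first that $p>0$. Write $S=K[V\oplus V]=K[x,y]$. Let $\pp_0=(y_1,\ldots,y_N)$ be the ideal of $V\oplus0$, and for $g\in G$ let $\pp_g$ be the ideal of the graph $\{(v,gv)\colon v\in V\}$. By Lemma \ref{caps},
\[
(|G|+1)\,\theta(2N,N,c)\le\frac{|G|+1}{\ee^2|G|}\le\frac2{\ee^2}<\frac1\ee.
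\]
So Proposition \ref{split} applies to these $|G|+1$ subspaces and gives a constant $B$.

Let $\mathfrak b\subset S$ be generated by the forms $f_i(x)-f_i(y)$. Then $\mathfrak b\subset\pp_g$ for every $g\in G$, and the origin is the only zero of $\pp_0+\mathfrak b$. Let $D_0$ be the constant of Lemma \ref{powers} for $\pp_0$ and $\mathfrak b$. Since $(\sigma+1)c<d$, there is a power $q$ of $p$ such that $\mu=\lceil cq+B\rceil$ satisfies $(\sigma+1)\mu+D_0\le qd$. Thus
\[
S_{qd}\subset\pp_0^\mu+\mathfrak b^\mu.
\]
Let $\varphi$ be the map of Proposition \ref{split} for this $q$.

Let $u\in K[V]_d$, and write $u(x)^q=h_0+h_1$ with $h_0\in\pp_0^\mu$ and $h_1\in\mathfrak b^\mu$. Applying $\varphi$, we get
\[
u(x)=\varphi(h_0)+\varphi(h_1),\qquad\varphi(h_0)\in\pp_0,\qquad\varphi(h_1)\in\bigcap_{g\in G}\pp_g.
\]
Write $\varphi(h_0)=\sum_ja_j(x)b_j(y)$, where the $b_j$ are monomials of positive degree. Substituting $y=gx$ gives $u(x)=\sum_ja_j(x)b_j(gx)$ for every $g\in G$. Averaging over $G$, we obtain
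\[
u=\sum_ja_j\,\mathcal R(b_j),\qquad\text{where}\quad\mathcal R(f)(x)=\frac1{|G|}\sum_{g\in G}f(gx).
\]
Hence $u$ lies in the Hilbert ideal.

Now let $p=0$. The assertion in degree $d$ says that the linear map
\begin{equation}\label{map}
\bigoplus_{j=1}^dK[V]_{d-j}\otimes K[V]_j\longrightarrow K[V]_d,\qquad a\otimes b\longmapsto a\,\mathcal R(b),
\end{equation}
is surjective. Fix a basis of $V$, and fix identities that express a power of each coordinate as an element of $(f_1,\ldots,f_s)$. Let $A\subset K$ be the subring generated by $1/|G|$, the matrix entries of the elements of $G$, the coefficients of the $f_i$, and the coefficients in these identities. Reduce modulo a maximal ideal of $A$ and pass to the algebraic closure of the finite residue field. This gives a non-modular representation of $G$ of dimension $N$ whose null cone degree is at most $\sigma$. The matrix of \eqref{map} in the monomial bases has entries in $A$, and its reduction has rank $\dim K[V]_d$ by the first part. So \eqref{map} is surjective.

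Finally, take $d=\lfloor M\rfloor+1$. All forms of degree at least $d$ lie in the ideal generated by the invariant forms of positive degree at most $d$. Thus an invariant form $f$ of degree greater than $d$ is a homogeneous sum $\sum a_jb_j$, with $b_j$ invariant and $0<\deg b_j\le d$. Then $f=\sum\mathcal R(a_j)b_j$ is a polynomial in invariants of smaller degree. Hence $\beta(G,V)\le d\le M+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co1}]
By Lemma \ref{sigma}(b) we have $\sigma(G,V)=\sigma$, so the first bound follows from Theorem \ref{main}. For the second, set $\lambda=\ln|G|+2$ and $d=\lfloor(\sigma+1)^2b\lambda\rfloor+1$, and choose coordinates adapted to the decomposition of $V$. A monomial of degree $d$ involves at most $d$ of the summands. Their sum $V'$ satisfies $\dim V'\le db$ and $\sigma(G,V')\le\sigma$. Since $d>(\sigma+1)\sqrt{db\lambda}$, Theorem \ref{gen} shows that the monomial lies in the Hilbert ideal of $V'$, and hence in that of $V$. As at the end of the previous proof, it follows that $\beta(G,V)\le d$.
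\end{proof}

\begin{proof}[Proof of Corollary \ref{co2}]
Parts (a), (c) and (d) of Lemma \ref{sigma} give $|G|_p\le\sigma(G)\le|G|_pE$. Now apply Theorem \ref{main}. For the last assertion use the derived series.
\end{proof}

\begin{remark}\label{sharp}
Let $p\ne2$ and $r\ge1$, and let $G\cong C_2^r$ act on $V=K^{r+1}$ by changing an even number of signs. The invariant algebra is generated by the squares $x_i^2$ and the product $x_1\cdots x_{r+1}$. No invariant of degree at most $r$ separates $(1,1,\ldots,1)$ from $(-1,1,\ldots,1)$. Hence $\sigma(G,V)=\sigma(G)=2$ and $\bs(G,V)=\beta(G,V)=r+1$. Theorems \ref{main} and \ref{gen} give the upper bounds $(2\ln2)r+6$ and $3\sqrt{\ln2}\,r+O(1)$, respectively.

Now let $p>0$ divide $|G|$, and let $V$ be the regular module. Richman \cite{Ri96} showed that $\beta(G,V^{\oplus t})$ grows at least linearly in $t$, while $\sigma(G,V^{\oplus t})$ is constant by Lemma \ref{sigma}(b). So the hypothesis on $|G|$ in Theorem \ref{gen} cannot be dropped.
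\end{remark}

\begin{remark}\label{egh}
The preprint \cite{OA26} proves the following in characteristic zero. A homogeneous ideal containing a regular sequence of forms of degrees $2\le a_1\le\ldots\le a_N$ has the Hilbert function of a monomial ideal containing $x_1^{a_1},\ldots,x_N^{a_N}$. Granting this, Proposition \ref{interp} can be sharpened when $p=0$ and $k\ge2$ is an integer.

Indeed, let $J$ be the ideal of top homogeneous parts of the polynomials vanishing on $X$. The quotient by $J$ has dimension $|X|$, and its top degree $d$ is the least degree in which all functions on $X$ can be interpolated. The ideal $J$ contains the $f_i$, and hence a regular sequence of $N$ forms of degree $k$. So some monomial $x^u$ of degree $d$ with all $u_i\le k-1$ has at most $|X|$ divisors. This gives
\[
|X|\ge\prod_i(u_i+1)\ge k^{d/(k-1)}.
\]
Averaging then yields $\bs(G,V)\le(\sigma-1)\log_\sigma(2|G|)$ whenever $p=0$ and $\sigma=\sigma(G,V)\ge2$. Equality holds for the modules over $C_2^r$ in Remark \ref{sharp}.
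\end{remark}

\end{document}
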